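\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\varnothing}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\KC}{\mathsf{KC}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{KeyChains at the connectivity threshold: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Alon, Krivelevich and Michaeli that $G(n,p)$ with $np-\log n\to\infty$ typically has a spanning KeyChain, a cycle with $\floor{\log n}$ evenly spaced pendant vertices.
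\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G(n,p)$ denote the \textbf{binomial random graph}, whose vertex set is $[n]$ and whose edges are present independently, each with probability $p$.
Erd\H{o}s and R\'enyi~\cite{ER59} proved that if $np-\log n\to\infty$ then $G(n,p)$ is connected with high probability (\whp), that is, with probability $1-o(1)$.\footnote{All logarithms are natural.}
Their theorem guarantees a spanning tree but does not name one.
The first candidate, a Hamilton path, fails: when $np-\log n$ grows slowly, the number of vertices of degree $1$ is nearly logarithmic.

Alon, Krivelevich and Michaeli~\cite{AKM} found an explicit graph that has room for these vertices.
For $t(\ell+1)\le n$, the \textbf{KeyChain} $\KC(n,t,\ell)$ is obtained from a cycle $u_1u_2\cdots u_{n-t}$ by attaching a new vertex of degree $1$, called a \textbf{key}, to each of $u_\ell,u_{2\ell},\dots,u_{t\ell}$.
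Deleting any edge of the cycle leaves a tree on $n$ vertices.
We give a new proof of their theorem, in the following form.

\begin{theorem}\label{thm:kc}
  Fix $\eps>0$, let $t=\floor{\log n}$, and let $\ell=\ell(n)$ be an integer with
  \[
    (1+\eps)\frac{\log n}{\log\log n}\le\ell\le\log n.
  \]
  If $np-\log n\to\infty$, then \whp{} $G(n,p)$ has a subgraph isomorphic to $\KC(n,t,\ell)$.
\end{theorem}

The main result of~\cite{AKM} is the case $\ell=2j_0$, where $j_0$ is the first index at which the sequence $a_1=1$, $a_{j+1}=\ceil{a_j\log n/100}$ reaches $10n/\log n$.
Since $\log(a_{j+1}/a_j)\sim\log\log n$ uniformly in $j$, we have $2j_0\sim2\log n/\log\log n$, so this value is covered by Theorem~\ref{thm:kc}.

\subsection{Discussion}

\paragraph{Spanning trees in random graphs}
Slightly larger densities are much better understood.
Once $np-\log n-\log\log n\to\infty$, the random graph is \whp{} Hamiltonian, by Koml\'os and Szemer\'edi~\cite{KS83} and Bollob\'as~\cite{Bol84}.
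At $np=(1+\eps)\log n$, Hefetz, Krivelevich and Szab\'o~\cite{HKS12} embedded any given bounded degree spanning tree that has linearly many leaves or a bare path of linear length.
At $np=C\log n$, Montgomery~\cite{Mon19} embedded all spanning trees of maximum degree at most $\Delta$, and Cohen Antonir, Lichev and Zhukovskii~\cite{CLZ} recently showed that $C$ need not depend on $\Delta$.
None of these results reaches the range in which vertices of degree $1$ are present, and we use none of them.

\paragraph{The original proof}
The only earlier proof that we know of is the one in~\cite{AKM}.
It starts from nine properties of the random graph and partitions the vertex set by means of the Local Lemma.
It then builds a \textbf{comb}, a path carrying all the keys, and covers the remaining vertices by two Hamilton paths.
These come from random sparsification, a deterministic criterion for expansion, and a union bound over all sparse expanders.
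Our proof needs none of these four tools.
All the expansion required for Hamiltonicity comes from one first moment estimate, and the only result on Hamiltonicity that we quote is P\'osa's lemma on boosters.
In exchange, we use the randomness of the graph during the construction, whereas~\cite{AKM} derives the KeyChain deterministically from the nine properties.

\paragraph{Borrowed ideas}
From~\cite{AKM} we keep the plan of building the comb first, the choice of keys of degrees $1$ and $2$, the precaution of keeping the comb away from other vertices of low degree, and the growth of layers from both ends of a desired path.
Counting connected sets through their spanning trees goes back to Erd\H{o}s and R\'enyi~\cite{ER60}.
First moment arguments for the subgraph spanned by a P\'osa set and its neighbourhood appear in work of Frieze and Pittel~\cite{FP13} and of Anastos and Frieze~\cite{AF21}; the latter, like ours, exploits the connectedness of this subgraph.
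Sprinkling boosters is a standard form of P\'osa's method~\cite{Pos76,Kri16}, and steering a Hamilton cycle with a vertex of degree $2$ is folklore.

\subsection{Proof outline}

Before looking at the graph we fix a set $R$ containing a quarter of the vertices.
We route the comb through $R$, avoiding the neighbours of those few vertices that have at most two neighbours outside $R$.
The main observation is that \whp{} the graph expands even if neighbours in $R$ are not counted, the only possible obstacles being single vertices.
Removing the comb therefore leaves an expander, whatever route the comb takes.

The two ends of the comb are chosen to be the two neighbours of a key of degree $2$, and this key is left in the expander.
A few more random edges make the expander Hamiltonian.
Its Hamilton cycle is forced through the key, and exchanging the two edges at the key for the comb produces the KeyChain.

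\paragraph{Organisation of the paper}
Section~\ref{sec:prem} collects standard tools.
Section~\ref{sec:random} contains the estimates for $G(n,p)$, and Section~\ref{sec:const} contains the construction.

\section{Preliminaries}\label{sec:prem}

\subsection{Notation}

For a set $U$ of vertices of a graph $G$, we write $N_G(U)$ for the set of vertices outside $U$ with a neighbour in $U$, and $N_G[U]=U\cup N_G(U)$.
The set of vertices of degree $j$ in $G$ is denoted by $D_j$.
The length of a path is its number of edges.
We assume throughout that $n$ is large, and that $t$ and $\ell$ are as in Theorem~\ref{thm:kc}.

\subsection{Probabilistic bounds}

Besides the inequalities of Markov and Chebyshev, we use two textbook facts (see~\cite[Chapter~2]{JLR}).
\textbf{Chernoff's bound} says that a binomial random variable $Z$ with mean $\mu$ satisfies $\pr(Z\le\mu/2)\le e^{-\mu/8}$.
\textbf{Harris's inequality}~\cite{Har60} says that in a random graph with independent edges, $\pr(\mathcal A\mid\mathcal B)\ge\pr(\mathcal A)$ whenever $\pr(\mathcal B)>0$ and both events are increasing, that is, preserved by adding edges.

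\subsection{P\'osa's lemma and sprinkling}

A graph $H$ is a \textbf{$(k,2)$-expander} if $|N_H(U)|\ge2|U|$ whenever $|U|\le k$.
A \textbf{booster} of $H$ is a non-adjacent pair whose addition makes $H$ Hamiltonian or increases the maximum length of a path.
The following form of P\'osa's lemma~\cite{Pos76} is proved in~\cite[Section~2.3]{Kri16}.

\begin{lemma}\label{lem:posa}
  Every connected non-Hamiltonian $(k,2)$-expander has at least $(k+1)^2/2$ boosters.
\end{lemma}

We apply it in the usual way, except that one vertex receives no new edges.

\begin{lemma}\label{lem:sprinkle}
  Let $H$ be a $(\ceil{n/5},2)$-expander on at most $n$ vertices, let $x\in V(H)$, and let $0<f\le n$.
  Add to $H$ each pair of vertices of $V(H)\sm\{x\}$ independently with probability $f/n$.
  The resulting graph is Hamiltonian with probability at least $1-2e^{-f/120}$.
\end{lemma}

\begin{proof}
  By expansion, every component of $H$ has more than $\ceil{n/5}$ vertices, and hence at least $3\ceil{n/5}>n/2$.
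  So $H$ is connected, and it remains a connected $(\ceil{n/5},2)$-expander as edges are added.

  It suffices to add the pairs in $2n$ independent rounds, with probability $f/(2n^2)$ in each.
  Call a round \emph{wasted} if the current graph is not Hamiltonian and the round adds none of its boosters.
  By Lemma~\ref{lem:posa}, a non-Hamiltonian current graph has at least $n^2/50-n\ge n^2/60$ boosters avoiding $x$, so each round is wasted with probability at most $e^{-f/120}$.
  The maximum length of a path can increase fewer than $n$ times.
  Thus, if the final graph is not Hamiltonian, then at least $n$ rounds were wasted.
  Markov's inequality completes the proof.
\end{proof}

\section{Properties of random graphs}\label{sec:random}

Given $p$ as in Theorem~\ref{thm:kc}, set
\[
  f=\min\Big\{\frac{np-\log n}{2},\ \log\log\log n\Big\}
  \qquad\text{and}\qquad
  q=\frac{\log n+f}{n},
\]
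so that $f\to\infty$ and $q+f/n\le p$.
From now on $G\sim G(n,q)$.
Define
\[
  R=\{1,\dots,\floor{n/4}\},\qquad
  B=\{v\in[n]:\ |N_G(v)\sm R|\le2\},\qquad
  R'=R\sm N_G[B].
\]
Note that $D_0\cup D_1\cup D_2\subseteq B$.

\begin{lemma}\label{lem:prop}
  The following hold \whp.
  \begin{description}
    \item[(P1)] $D_0=\es$ and $|D_1|<t\le|D_2|$.
    \item[(P2)] $|R'|\ge n/5$.
    \item[(P3)] There are no sets $U\subseteq S\subseteq[n]$ such that $G[S]$ is connected,
      \[
        |U|\ge2,\qquad |S|\le\min\{4|U|,\,2n/3\}\qquad\text{and}\qquad N_G(U)\subseteq S\cup R.
      \]
    \item[(P4)] No two vertices of $B$ are adjacent or have a common neighbour.
  \end{description}
\end{lemma}

\begin{proof}[Proof of (P1)]
  For fixed $j$, both $\pr(v\in D_j)$ and $\pi_j:=\pr(\Bin(n-2,q)=j)$ are asymptotic to $e^{-f}(\log n)^j/(j!\,n)$.
  Hence $\E|D_0|=o(1)$, $\E|D_1|=o(t)$ and $\E|D_2|/t\to\infty$.
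  Markov's inequality deals with $D_0$ and $D_1$.
  For $u\ne v$ we have $\pr(u,v\in D_2)=(1-q)\pi_2^2+q\pi_1^2\sim\pi_2^2$.
  So the variance of $|D_2|$ is $o((\E|D_2|)^2)$, and Chebyshev's inequality applies.
\end{proof}

\begin{proof}[Proof of (P2)]
  The event $v\in B$ has probability $O(n^{-3/4}\log^2n)$, and is independent of the edges from $v$ to $R$.
  Therefore $\E|R\cap N_G[B]|\le n\cdot O(n^{-3/4}\log^2n)\cdot(1+nq)=o(n)$, and we apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of (P3)]
  Fix $k=|U|\ge2$ and $s=|S|\le\min\{4k,2n/3\}$, and choose $S$, its subset $U$, and one of the $s^{s-2}$ trees on $S$.
  The $s-1$ edges of the tree must be present, and all pairs between $U$ and $[n]\sm(S\cup R)$ must be absent.
  As $2enq\le6\log n$ and $q\ge(\log n)/n$, the probability that (P3) fails with these sizes is at most
  \[
    \binom ns2^ss^{s-2}q^{s-1}(1-q)^{k(3n/4-s)}
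    \le\frac{(2enq)^s}{s^2q}\,n^{-k(3/4-s/n)}
    \le\frac{(6\log n)^{4k}}{s^2}\,n^{1-k(3/4-s/n)}.
  \]
  We claim that $k(3/4-s/n)\ge1+k/24$.
  For $k\ge24$ this follows from $3/4-s/n\ge1/12$.
  For $2\le k<24$ we have $s/n=o(1)$, so the left-hand side is at least $k/2+k/24$.
  Summing over $s$ and $k$, we find that (P3) fails with probability at most
  \[
    \sum_{k\ge2}\big((6\log n)^4\,n^{-1/24}\big)^k=o(1).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of (P4)]
  Suppose that distinct $u,v\in B$ are joined by a path of length at most $2$.
  Let $S$ consist of the vertices of this path and the neighbours of $u$ and $v$ outside $R$.
  Then $|S|\le7$, so $U=\{u,v\}$ and $S$ violate (P3).
\end{proof}

The next lemma provides the path of the comb, for attachment points that are fixed before $G$ is drawn.

\begin{lemma}\label{lem:path}
  Fix distinct vertices $w_0,\dots,w_t$ and a set $Y$ of at least $n/5$ other vertices.
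  With probability at least $1-n^{-1/96}\log^2n$, the graph $G$ contains a path $v_0v_1\cdots v_{t\ell}$ such that $v_{i\ell}=w_i$ for $0\le i\le t$ and all its other vertices lie in $Y$.
\end{lemma}

\begin{proof}
  Let $m=\ceil{\sqrt n}$, $d=\floor{(\log n)/24}$ and $b_j=\min\{d^j,m\}$.
  Write $\ell-1=h_1+h_2$ with $|h_1-h_2|\le1$.
  For $r=1,2$ the lower bound on $\ell$ gives $d^{h_r}\ge n^{(1+\eps)/2-o(1)}$, so $b_{h_r}=m$.
  Split $Y$ as evenly as possible into $Y_1$ and $Y_2$.

  To \emph{grow from $w$ in $Y_r$}, we put $L_0=\{w\}$ and construct layers $L_1,\dots,L_{h_r}$ as follows.
  Call a vertex of $Y_r$ \emph{free} if it has not yet been placed in a layer, in this or any earlier growth.
  Given $L_j$, expose the pairs between $L_j$ and the free vertices of $Y_r$, and let $L_{j+1}$ consist of $b_{j+1}$ free vertices of $Y_r$ that have a neighbour in $L_j$.
  For $i=1,\dots,t$ in turn, we grow from $w_{i-1}$ in $Y_1$, grow from $w_i$ in $Y_2$, and then expose the pairs between the two last layers, looking for an edge.
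  We stop if a step fails.
  If all $t\ell$ steps succeed, then tracing these edges back through the layers gives internally disjoint paths of length $h_1+1+h_2=\ell$ from $w_{i-1}$ to $w_i$, whose union is the required path.

  We grow from each $w_i$ at most once in each $Y_r$, so no pair is exposed twice.
  The layers use at most $t\ell m=o(n)$ vertices of $Y$, so $Y_r$ always has at least $n/11$ free vertices.
  Each of them independently has a neighbour in $L_j$ with probability $1-(1-q)^{b_j}\sim b_jq$.
  The number that do is therefore binomial, with mean at least $b_j(\log n)/12\ge2b_{j+1}$.
  By Chernoff's bound, the construction of $L_{j+1}$ fails with probability at most $n^{-1/96}$.
  The two last layers have no edge between them with probability $(1-q)^{m^2}\le1/n$.
  The union bound over the $t\ell\le\log^2n$ steps finishes the proof.
\end{proof}

\section{Constructing a KeyChain}\label{sec:const}

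We first find the comb, and then show that its removal leaves an expander.

\begin{lemma}\label{lem:comb}
  \textbf{Whp}, $G$ contains distinct vertices $x_1,\dots,x_t$ and a path $P=v_0v_1\cdots v_{t\ell}$ avoiding them such that, with $w_i=v_{i\ell}$,
  \begin{description}
    \item[(a)] $D_0\cup D_1\subseteq\{x_1,\dots,x_{t-1}\}\subseteq D_1\cup D_2$;
    \item[(b)] $x_i$ is adjacent to $w_i$ for $1\le i\le t$, and $N_G(x_t)=\{w_0,w_t\}$;
    \item[(c)] $V(P)\sm\{w_0,\dots,w_t\}\subseteq R'$.
  \end{description}
\end{lemma}

\begin{proof}
  Reveal the set $B$ and all edges meeting $B$.
  This determines $D_0,D_1,D_2$ and $R'$, as well as whether (P1), (P2) and (P4) hold.
  Condition on any outcome for which these three properties hold.
  By (P1) we can choose distinct $x_1,\dots,x_t\in B$ satisfying (a), with $x_t\in D_2$, and then choose $w_0,\dots,w_t$ satisfying (b).
  By (P4) the $w_i$ are distinct and lie outside $B$.
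  They also lie outside $R'$, since they have neighbours in $B$.

  The only information we have about $G-B$ is that every vertex outside $B$ has at least three neighbours in $[n]\sm R$, counting those in $B$ that were already revealed.
  Thus $G-B$ is a binomial random graph with edge probability $q$, conditioned on an increasing event.
  The existence of the path in Lemma~\ref{lem:path}, with $Y=R'$, is also an increasing event of $G-B$.
  By (P2), Lemma~\ref{lem:path} and Harris's inequality, its conditional probability is at least $1-n^{-1/96}\log^2n$.
\end{proof}

Given such a comb, let
\[
  X=\{x_1,\dots,x_{t-1}\}\cup\{v_1,\dots,v_{t\ell-1}\}
  \qquad\text{and}\qquad H=G-X.
\]
The vertices $w_0$, $x_t$ and $w_t$ remain in $H$.

\begin{lemma}\label{lem:expand}
  If $G$ satisfies \textup{(P3)}, then $H$ is a $(\ceil{n/5},2)$-expander.
\end{lemma}

\begin{proof}
  Suppose that $U\subseteq V(H)$ satisfies $|U|\le\ceil{n/5}$ and $|N_H[U]|<3|U|$.
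  The vertex set $C$ of any component of the subgraph induced by $N_H[U]$ satisfies $C=N_H[U\cap C]$, and for one of these components $|C|<3|U\cap C|$.
  Replacing $U$ by $U\cap C$, we may assume that $N_H[U]$ induces a connected graph.

  Let $I$ be the set of $i\in[t-1]$ for which $x_i$ or $w_i$ has a neighbour in $U$, and put
  \[
    U^+=U\cup\{x_i:\ i\in I\},\qquad
    S=N_H[U]\cup\bigcup_{i\in I}N_G[x_i].
  \]
  Then $U^+\subseteq S$ and $G[S]$ is connected.
  The keys have degree at most $2$, so
  \[
    |S|\le3|U|+3|I|=3|U^+|\le3(\ceil{n/5}+t)\le 2n/3.
  \]
  By (c), each neighbour of $U$ in $X$ either lies in $R'$ or is one of $x_i,w_i$ with $i\in I$.
  Hence $N_G(U^+)\subseteq S\cup R$, and (P3) forces $|U^+|=1$.

  So $I=\es$, and $U$ consists of a single vertex $v$ of degree at most $1$ in $H$.
  All neighbours of $v$ in $X$ lie in $R'$, so $v$ has at most one neighbour outside $R$, and thus $v\in B$.
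  But vertices of $B$ have no neighbours in $R'$.
  Therefore $v$ has degree at most $1$ in $G$, and (a) gives $v\in X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kc}]
  Let $G'\sim G(n,f/n)$ be independent of $G$.
  As $q+f/n\le p$, it is enough to find the KeyChain in $G\cup G'$.
  By Lemmas~\ref{lem:prop}, \ref{lem:comb} and~\ref{lem:expand}, \whp{} $G$ contains a comb for which $H$ is a $(\ceil{n/5},2)$-expander.
  Fix such a $G$ and such a comb, and add to $H$ the edges of $G'$ inside $V(H)\sm\{x_t\}$.
  By Lemma~\ref{lem:sprinkle}, \whp{} the resulting graph has a Hamilton cycle.

  The only neighbours of $x_t$ in this graph are $w_0$ and $w_t$, so the cycle contains the path $w_0x_tw_t$.
  Replacing this path by $P$ gives a cycle with vertex set $[n]\sm\{x_1,\dots,x_t\}$, along which $w_1,\dots,w_t$ occur at intervals of length $\ell$.
  Together with the edges $x_1w_1,\dots,x_tw_t$, it is a copy of $\KC(n,t,\ell)$.
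\end{proof}

\end{document}
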